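\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{tA}{Theorem \ref{thm:Closed}}
\newtheorem*{tB}{Theorem \ref{thm:Piecewise}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Mbar}{\overline{M}}

\title{Piecewise polynomiality of $r$-spin theory in all genera}
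\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an explicit formula for Witten's $r$-spin class in every genus, with a number of terms independent of $r$. We prove that in genus $g$ and degree $D$ the class is $r^{-D}$ times a piecewise polynomial of degree at most $D+g$ in the monodromies and $r$, with walls only where a separating node becomes Ramond. The formula and the piecewise polynomiality pass to all descendant invariants. We also compute the wall-crossing and show that the degree bound is sharp.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper has two aims. One is to write Witten's $r$-spin class, in arbitrary genus, in a form where $r$ and the monodromies appear as variables. The other is to determine what kind of function of these variables it is. Cavalieri, Kelly and Silversmith \cite{CKS} did both for the primary invariants of genus zero, and we begin with their result.

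Fix $g\ge0$ and $n\ge1$ with $\chi:=2g-2+n>0$. For a vector $\vec m$ and $S\subseteq[n]$, write $m_S=\sum_{i\in S}m_i$ and $|\vec m|=m_{[n]}$. Given $r\ge2$, a \emph{monodromy vector} is an element $\vec m\in\{1,\dots,r\}^n$ with $|\vec m|=\chi+\ell r$ for some $\ell\in\Z$. It has a \emph{Witten class}
\[
W^r_g(\vec m)\in H^{2D}(\Mbar_{g,n},\Q),\qquad D=g-1+\ell,
\]
whose integrals against monomials in $\psi$-classes are the \emph{$r$-spin invariants}. When $g=0$ and $D=n-3$, the main theorem of \cite{CKS} states that
\begin{equation}\label{eq:CKS}
r^{n-3}\int_{\Mbar_{0,n}}W^r_0(\vec m)=\frac12\sum_{\substack{S\subseteq[n]\\ m_S\ge(|S|-1)r+n-2}}(-1)^{1+|S|}\prod_{k=1}^{n-3}\bigl(m_S-(|S|-1)r-k\bigr).
\end{equation}
In particular, the left side is piecewise polynomial in $(\vec m,r)$.

Our first result is a formula for the class itself, for all $g$ and $D$. Throughout the paper, $N=r-1$.

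\begin{tA}
For every monodromy vector $\vec m$,
\[
r^DW^r_g(\vec m)=\sum_{\Gamma,\dd}\frac{N^{g-h^1(\Gamma)}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\,C_{\Gamma,\dd}(\partial_t)
\Biggl[\sum_{T}\prod_{e\in T}\exp(w_{T,e}t_e)\prod_{f\notin T}\frac{\exp(Nt_f)-1}{\exp(t_{T,f})-1}\Biggr]_{t=0}.
\]
\end{tA}

Here $\Gamma$ is a stable graph, $\dd$ distributes the degree among its vertices, and $T$ is a spanning tree. None of the three index sets depends on $r$ or $\vec m$. The polynomial $C_{\Gamma,\dd}$ has $\psi$- and $\kappa$-classes as coefficients and is given in \eqref{eq:C}. The linear form $t_{T,f}$ is the signed sum of the edge variables around the cycle in $T\cup\{f\}$, and the integer $w_{T,e}$ is given in \eqref{eq:wTe}. Upon integration, each $r$-spin invariant becomes an explicit combination of a fixed finite list of $\psi$--$\kappa$ intersection numbers.

Now fix $\ell$, and let $\mathbf H=\{(\vec m,r)\in\R^n\times\R_{>0}:|\vec m|=\chi+\ell r\}$. A \emph{wall} is the zero set in $\mathbf H$ of one of the functions
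\begin{equation}\label{eq:walls}
L_{h,S,j}(\vec m,r)=m_S-(2h-1+|S|)-jr,\qquad 0\le h\le g,\quad S\subseteq[n],\quad j\in\Z.
\end{equation}
On this wall, a node that cuts off a genus-$h$ subcurve with markings $S$ is \emph{Ramond}, that is, has monodromy $r$. A \emph{chamber} is the closure of a connected component of the complement of the walls. Finitely many chambers contain monodromy vectors.

\begin{tB}
On each chamber, $r^DW^r_g(\vec m)$ is a polynomial in $(\vec m,r)$ of degree at most $D+g$, whose coefficients are tautological classes.
\end{tB}

Hence $r^D\int W^r_g(\vec m)\beta$ is a polynomial of degree at most $D+g$ on each chamber, for any fixed cohomology class $\beta$. The theorem holds for all $r\ge2$, and on the walls themselves. For $g=0$ and $D=n-3$ it gives the piecewise polynomiality, and the degree, found in \cite{CKS}. Proposition \ref{prop:Sharp} shows that the degree $D+g$ is attained, and that a wall cannot be omitted if $1\le j\le|S|-2$ and $1\le\ell-j\le|S^c|-2$. Theorem \ref{thm:Wall} expresses the wall-crossing through Witten classes of two-component curves. The products in \eqref{eq:CKS} are its simplest instance.

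The closest earlier work in higher genus is due to Pandharipande, Pixton and Zvonkine \cite{PPZ}. Using Teleman's classification \cite{Tel}, they wrote Witten's class as a sum over graphs with weightings modulo $r-1$. That sum, whose length grows with $r$, is our starting point, and it is the reason we work in cohomology rather than in the Chow ring. They deduced that if $\ell=0$ and $\vec m$ is fixed, then $r^{g-1}W^r_g(\vec m)$ is a polynomial in $r$ for all sufficiently large $r$ \cite[Thm.~7]{PPZ}. Corollary \ref{cor:PPZ} shows that $r\ge2g-1$ suffices and that the degree is $2g-1$. For a given $r$, the invariants can also be computed from the Gelfand--Dickey hierarchy \cite{FSZ,LVX}, or extracted from closed $n$-point functions \cite{ABDKS}. In genus zero, where Witten's class is an Euler class, piecewise polynomiality can be read from Chiodo's formula \cite{Chi}.

Neither the walls nor the polynomiality in Theorem \ref{thm:Piecewise} is visible in a single graph. The contribution of a graph breaks along other hyperplanes, and for $D>g$ it may have a pole at $r=1$. We resolve both problems with one identity, Theorem \ref{thm:Recursion}. It compares the graph sum with its continuation from a chosen chamber, and writes the difference as a sum over acyclic flows. At a source of such a flow all monodromies are positive, so that the degree bound for Witten's class applies there.

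Section \ref{sec:RSpin} recalls the formula of \cite{PPZ} and puts it in a convenient form. Section \ref{sec:Flows} is purely combinatorial, and Section \ref{sec:Recursion} applies it to Witten's class. The two theorems above are proved in Section \ref{sec:Closed}. Section \ref{sec:Wall} treats wall-crossing and sharpness.

\section{The $r$-spin cohomological field theory in all genera}\label{sec:RSpin}

\subsection{Witten classes}
Degrees of cohomology classes are complex degrees. Our monodromies are those of \cite{CKS}, so $W^r_g(\vec m)$ is the class $W^r_{g,n}(m_1-1,\dots,m_n-1)$ of \cite{PPZ}. It is zero if some $m_i=r$, or if $|\vec m|\not\equiv\chi\pmod r$.

The Witten classes form a cohomological field theory (CohFT) with unit \cite{JKV,PPZ}. Thus $W^r_g(\vec m,1)$ is the pullback of $W^r_g(\vec m)$ under the forgetful map. The pullback of $W^r_g(\vec m)$ under a gluing map is a sum of products of Witten classes of the components. That sum runs over all assignments of monodromies $\mu$ and $r-\mu$, with $1\le\mu\le r-1$, to the branches of each node.

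\begin{fact}[{\cite[Thm.~2]{PPZ}}]\label{fact:sl2}
If $1\le m_i\le r-1$ and $|\vec m|=(n-2)(r+1)$, then
\[
\int_{\Mbar_{0,n}}W^r_0(\vec m)=\frac{(n-3)!}{r^{n-3}}\dim\Bigl(\bigotimes_i\Sym^{r-1-m_i}\C^2\Bigr)^{\mathfrak{sl}_2}.
\]
\end{fact}

By \cite[Sec.~4]{PPZ}, there are unique polynomials $p_k(m)\in\Q[m,r]$ with $p_0=1$ and
\begin{equation}\label{eq:pk}
p_k(m+1)-p_k(m)=\bigl((k-\tfrac12)r-m\bigr)p_{k-1}(m),\qquad p_k(r)=p_k(1)\qquad(k\ge1).
\end{equation}
They are denoted there by $P_k(r,m-1)$. For example, $p_1(m)=\frac12(m-1)(r-m)-\frac1{24}(2r-1)(r-2)$. Put
\[
\Psi_m(u)=\sum_{k\ge0}p_k(m)(u/N)^k.
\]
On $\Q[z]/(z^N-1)$, consider the topological field theory $\omega$ for which $\omega_{g,n}(z^{a_1},\dots,z^{a_n})$ is $N^g$ if $\sum a_i\equiv g-1\pmod N$, and is zero otherwise. Its inverse metric is $\sum_{a=0}^{N-1}z^a\otimes z^{-a-1}$.

\begin{fact}[{\cite[Sec.~4 and Thm.~9]{PPZ}}]\label{fact:PPZ}
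The matrix $R$ defined by $R^{-1}(u)z^{m-1}=z^{m-1}\Psi_m(u/z)$ for $1\le m\le N$ is symplectic. Let $R.\omega$ be the result of Givental's unit-preserving action, and let $1\le m_i\le N$. The degree-$d$ part of $(R.\omega)_{g,n}(z^{m_1-1},\dots,z^{m_n-1})$ equals $r^dW^r_g(\vec m)$ if $|\vec m|=\chi+r(d-g+1)$, and vanishes if $|\vec m|<\chi+r(d-g+1)$.
\end{fact}

This is the shift of Witten's class by $(0,r,0,\dots,0)$. We have replaced $R(u)$ by $R(ru)$, which accounts for the factor $r^d$. For $r=2$ the statement is trivial, since \eqref{eq:pk} gives $\Psi_1=1$ and Witten's class is $1$.

\subsection{Leg and edge factors}
The identity in the next lemma is a form of the differential equation of the hyper-Airy functions, whose asymptotic expansions are given by the $p_k$; see \cite{CCGG}.

\begin{lemma}\label{lem:Leg}
The polynomial $p_k$ has total degree at most $2k$, and $\Psi_{m+r}(u)=\Psi_{m+1}(u)-mu\Psi_m(u)$.
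\end{lemma}
\begin{proof}
By \eqref{eq:pk} and induction, $p_k(m)-p_k(1)$ has degree at most $2k$. Summing the recursion for $p_{k+1}$ over $1\le m\le r-1$ gives
\[
kr(r-1)p_k(1)=-\sum_{m=1}^{r-1}\bigl((k+\tfrac12)r-m\bigr)\bigl(p_k(m)-p_k(1)\bigr),
\]
so $p_k(1)$ has degree at most $2k$ too. Next, let $F_k(m)=p_k(m+r)-p_k(m+1)+Nm\,p_{k-1}(m)$, with $p_{-1}=0$. Then $F_0=0$, and \eqref{eq:pk} gives $F_k(0)=0$ and $F_k(m+1)-F_k(m)=((k-\frac32)r-m)F_{k-1}(m)$. Hence every $F_k$ vanishes.
\end{proof}

Define the \emph{edge series}
\[
\Delta_w(u,u')=-\sum_{i,j\ge0}\frac{u^iu'^j}{N^{i+j+1}}\sum_{s=0}^j(-1)^sp_{i+s+1}(w+s+1)\,p_{j-s}(N-w-s).
\]

\begin{lemma}\label{lem:Edge}
The following identities hold in $\Q[w,N^{\pm1}][[u,u']]$:
\begin{align}
u\Delta_w+u'\Delta_{w+1}&=1-\Psi_{w+1}(u)\Psi_{N-w}(u'),\label{eq:EdgeA}\\
\Delta_{w+N}-\Delta_w&=w\,\Psi_w(u)\Psi_{-w}(u'),\label{eq:EdgeB}\\
\Delta_{N-w}(u',u)&=\Delta_w(u,u').\label{eq:EdgeC}
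\end{align}
In particular, $\Delta_N=\Delta_0$.
\end{lemma}
\begin{proof}
In \eqref{eq:EdgeA}, the coefficients of monomials divisible by $u$ agree by telescoping. For the coefficient of $u'^k$, $k\ge1$, we need
\[
\sum_{s=0}^k(-1)^sp_s(w+s+1)\,p_{k-s}(N-w-s)=0.
\]
When $0\le w\le N-1-k$ are integers, this is the coefficient of $u^kz^wz'^{-w-1-k}$ in the symplectic condition
\[
\sum_{a=0}^{N-1}z^az'^{-a-1}\bigl(\Psi_{a+1}(-u/z)\Psi_{N-a}(u/z')-1\bigr)=0,
\]
multiplied by $N^k$. Such pairs $(w,N)$ are Zariski dense, so \eqref{eq:EdgeA} follows.

The operator $X_w\mapsto uX_w+u'X_{w+1}$ is injective, as one sees from the lowest power of $u'$. By \eqref{eq:EdgeA}, it has the same value on the two sides of \eqref{eq:EdgeC}. It sends the left side of \eqref{eq:EdgeB} to
\[
\Psi_{w+1}(u)\Psi_{r-w-1}(u')-\Psi_{w+r}(u)\Psi_{-w}(u').
\]
By Lemma \ref{lem:Leg} this equals $wu\Psi_w(u)\Psi_{-w}(u')+(w+1)u'\Psi_{w+1}(u)\Psi_{-w-1}(u')$, which is the image of the right side.
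\end{proof}

\subsection{The graph sum}
Let $\Gamma=(V,E)$ be a stable graph of genus $g$ with $n$ legs and gluing map $\xi_\Gamma$, and fix an orientation of its edges. A vertex $v$ has genus $g_v$, valence $n_v$ and set of legs $S_v$, and we put $\chi_v=2g_v-2+n_v$. For $w\in\R^E$, let $(\dv w)_v$ be the sum of $w_e$ over the edges leaving $v$, minus the sum over the edges entering $v$. A subscript $U\subseteq V$ denotes a sum over $U$, and $S_U$ is the set of legs on $U$.

A \emph{distribution} of the degree $d$ is a vector $\dd\in\Z_{\ge0}^V$ with $d_V+|E|=d$. Given $\dd$ and $\vec m$, set
\[
b_v=m_{S_v}-(g_v-1+n_v+d_v).
\]
If a connected subgraph is contracted to a vertex, we give that vertex the total degree of the subgraph, counting $1$ for each edge. Both $\chi_v$ and $b_v$ are additive under such contractions. In particular $b_V=|\vec m|-(g-1+n+d)$.

Write $-\log\Psi_1(u)=\sum_{k\ge1}q_ku^k$, and define
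\begin{equation}\label{eq:C}
C_{\Gamma,\dd}(w)=\Biggl[\prod_{v\in V}\exp\Bigl(\sum_{k\ge1}q_k\kappa_k^{(v)}\Bigr)\prod_{i=1}^n\Psi_{m_i}(\psi_i)\prod_{e\in E}\Delta_{w_e}(\psi_e,\psi'_e)\Biggr]_{\dd}.
\end{equation}
Here $\psi_e$ and $\psi_e'$ belong to the tail and the head of $e$, and the bracket selects the part of degree $d_v$ at each $v$. By Lemma \ref{lem:Leg}, $N^dC_{\Gamma,\dd}(w)$ is a polynomial in $(\vec m,w,r)$ of degree at most $2d$.

For $r\ge2$ and \emph{any} $\vec m\in\Z^n$, let
\[
\Omega^d_g(\vec m)=\sum_{\Gamma,\dd}\frac{N^{g-h^1(\Gamma)}}{|\Aut\Gamma|}\sum_{\substack{w\in\{0,\dots,N-1\}^E\\ \dv w+b\equiv0\bmod N}}\xi_{\Gamma*}C_{\Gamma,\dd}(w),
\]
where $\Gamma$ runs over isomorphism classes and $\dd$ over all distributions of $d$ on $\Gamma$. By Lemma \ref{lem:Edge}, this does not depend on the orientations. It vanishes if $d<0$ or $|\vec m|\not\equiv g-1+n+d\pmod N$. With $\ee_i$ the standard basis vectors, Lemma \ref{lem:Leg} applied at leg $i$ gives
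\begin{equation}\label{eq:Shift}
\Omega^d_g(\vec m+N\ee_i)=\Omega^d_g(\vec m)-(m_i-1)\,\psi_i\,\Omega^{d-1}_g(\vec m-\ee_i).
\end{equation}

\begin{prop}\label{prop:Omega}
\leavevmode
\begin{enumerate}
\item If $\vec m$ is a monodromy vector, then $\Omega^D_g(\vec m)=r^DW^r_g(\vec m)$.
\item If all $m_i\ge1$ and $|\vec m|<\chi+r(d-g+1)$, then $\Omega^d_g(\vec m)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
First let $1\le m_i\le N$, and expand $R.\omega$ as a graph sum. By \eqref{eq:EdgeA} and $\Delta_N=\Delta_0$, the edge factor is
\[
\frac{\sum_{a=0}^{N-1}z^az'^{-a-1}\bigl(1-\Psi_{a+1}(\psi/z)\Psi_{N-a}(\psi'/z')\bigr)}{\psi+\psi'}=\sum_{w=0}^{N-1}z^{w-1}z'^{-w-1}\Delta_w(\psi/z,\psi'/z').
\]
The translation is $u(1-\Psi_1(u/z))$. By the usual pushforward formula for $\kappa$-classes, it contributes $\exp(\sum q_k\kappa_kz^{-k})$ at each vertex. A term of degree $d_v$ at $v$ therefore carries $z$ to the power $m_{S_v}+(\dv w)_v-n_v-d_v$. On it, $\omega$ gives $N^{g_v}$ if $(\dv w+b)_v\equiv0\pmod N$, and zero otherwise. Thus $\Omega_g^d(\vec m)$ is the degree-$d$ part of $R.\omega$, and Fact \ref{fact:PPZ} gives both statements.

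The general case of (2) follows from \eqref{eq:Shift} by induction on $|\vec m|$; the last term of \eqref{eq:Shift} is absent when $m_i=1$. Finally, if $m_i=r$ in (1), then $\Omega^D_g(\vec m)=\Omega^D_g(\vec m-N\ee_i)$, which is zero by (2).
\end{proof}

\section{Weightings and flows on graphs}\label{sec:Flows}

In this section $\Gamma=(V,E)$ is any connected oriented graph. We fix integers $N\ge1$ and $j$, and vectors $b\in\Z^V$ and $\theta\in\R^V$ with
\[
b_V=jN,\qquad\theta_V=j,\qquad\theta_U\notin\Z\quad\text{for }\emptyset\ne U\subsetneq V.
\]

\begin{notation}\label{not:Tree}
Let $T\subseteq E$ be a spanning tree. For $e\in T$, let $U(T,e)$ be the vertex set of the component of $T\setminus\{e\}$ that contains the head of $e$. For $f\notin T$, let $c_{T,f}\in\Z^E$ be the divergence-free vector supported on $T\cup\{f\}$ with value $1$ on $f$. For variables $t=(t_e)_{e\in E}$, put $t_{T,f}=\langle t,c_{T,f}\rangle$ and
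\[
Z_\theta(t)=\sum_T\prod_{e\in T}\exp\Bigl(\bigl(b_{U(T,e)}-N\lfloor\theta_{U(T,e)}\rfloor\bigr)t_e\Bigr)\prod_{f\notin T}\frac{\exp(Nt_f)-1}{\exp(t_{T,f})-1}.
\]
\end{notation}

When $\theta$ is close to $b/N$, this is Brion's formula \cite{Bri} for the generating function of weightings modulo $N$. Tree sums of this kind were used by Zagier for the double ramification cycle; see \cite{Pix}. We need to know what $Z_\theta$ computes for other $\theta$. The method is to continue a polytope by its Brianchon--Gram decomposition, an idea of Varchenko developed in \cite{BeV,CJM}. A related decomposition for multiple Bernoulli series appears in \cite{BoV}.

For $A\subseteq E$, let $\Gamma_A$ be obtained by contracting the edges outside $A$. It inherits $b$ and $\theta$ by summation.

\begin{definition}\label{def:Admissible}
A \emph{flow} on $\Gamma_A$ is a vector $\gamma\in\Z^A$ such that $j_v:=(\dv\gamma+b)_v/N$ is an integer at each vertex of $\Gamma_A$. Reverse the edges with $\gamma_e<0$, so that $\gamma$ becomes nonnegative. The flow is \emph{admissible} if, for the new orientation, $\Gamma_A$ has no directed cycle and there is $\varphi\in\R_{>0}^A$ with $(\dv\varphi)_v=\theta_v-j_v$ for all $v$.
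\end{definition}

The empty flow is admissible. For any admissible flow, the positive vector $\varphi+\gamma/N$ has divergence $\theta-b/N$. As there is no directed cycle, it decomposes into paths from vertices of positive divergence to vertices of negative divergence. Hence
\begin{equation}\label{eq:Bound}
\varphi_e+\gamma_e/N\le\sum_v|\theta_v-b_v/N|,
\end{equation}
and there are finitely many admissible flows. We use the convention $\sgn(0)=1$.

\begin{prop}\label{prop:Flows}
We have
\begin{equation}\label{eq:Flows}
Z_\theta(t)=\sum_{A\subseteq E}(-1)^{h^1(\Gamma_A)}\sum_w\exp\langle t,w\rangle\prod_{e\in A}\sgn(w_e)\bigl(\exp(Nt_e)-1\bigr).
\end{equation}
The inner sum is over $w\in\Z^E$ such that $\dv w+b\equiv0\pmod N$, $0\le w_e<N$ for $e\notin A$, and $w|_A$ is admissible.
\end{prop}
\begin{proof}
Let $\eu$ be the Euler valuation: the linear functional on the span of indicator functions of closed polyhedra that is $1$ on each nonempty one \cite[Ch.~I]{Bar}. It equals $(-1)^{\dim Q}$ on the relative interior of a polytope $Q$, and $0$ on an open half-line. It can be computed fibrewise along an affine map, and is preserved by pullback along an affine surjection.

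For $k\in\Z^V$ with $k_V=j$, let $X_k=\{\varphi\in\R^E:\dv\varphi+\theta=k\}$ and $Q_k=X_k\cap[0,1]^E$. Only finitely many $Q_k$ are nonempty. For $w\in\Z^E$ with $\dv w+b=Nk$, let
\[
Y_w=\{\varphi\in Q_k:\ \varphi_e\ne0\text{ if }w_e<0,\ \ \varphi_e\ne1\text{ if }w_e\ge N\}.
\]
We compute in two ways the formal series $\Sigma=\sum_w\eu(Y_w)\exp\langle t,w\rangle$, summed over all $w$ with $\dv w+b\equiv0\pmod N$.

\medskip
\noindent\textsc{Step I.} Let $s(a,y)$ be $\sgn(a)$ if $\sgn(a)y<0$, and $0$ otherwise. The function
\[
y\longmapsto\delta_{0\le a<N}+s(a-N,y-1)-s(a,y)
\]
is the indicator of $(0,1]$, $[0,1]$ or $[0,1)$, according as $a<0$, $0\le a<N$ or $a\ge N$. So the indicator of $Y_w$ on $X_k$ is the product of these functions at $(a,y)=(w_e,\varphi_e)$.

Expand this product, and let $A$ be the set of edges at which the second or third term is chosen. Where the second is chosen, substitute $(w_e+N,\varphi_e+1)$ for $(w_e,\varphi_e)$. This preserves the relation $\dv\varphi+\theta=(\dv w+b)/N$ and produces a factor $\exp(Nt_e)$. We obtain the right side of \eqref{eq:Flows}, except that the sign $(-1)^{h^1(\Gamma_A)}$ and the admissibility condition are replaced by the factor
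\[
\eu\{\varphi\in X_k:\sgn(w_e)\varphi_e<0\text{ for }e\in A\}.
\]
The projection of $X_k$ to $\R^A$ is the corresponding affine space for $\Gamma_A$. After reorienting $\Gamma_A$ and negating $\varphi$, the factor becomes $\eu(O)$, where $O$ is the set of vectors $\varphi$ in Definition \ref{def:Admissible}. If there is a directed cycle, each line in the direction of that cycle meets $O$ in an open half-line or not at all, so $\eu(O)=0$. Otherwise $O$ is empty or is the relative interior of a polytope of dimension $h^1(\Gamma_A)$. Thus $\Sigma$ equals the right side of \eqref{eq:Flows}. In particular it is a finite sum.

\medskip
\noindent\textsc{Step II.} For a face $F$ of $Q_k$, let $K_F$ be the set of $w\in\Z^E$ such that $\dv w+b=Nk$, $w_e\ge0$ if $\varphi_e=0$ on $F$, and $w_e<N$ if $\varphi_e=1$ on $F$. Then $Y_w$ is the union of the relative interiors of the faces $F$ with $w\in K_F$. Therefore
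\[
\Sigma=\sum_{k,F}(-1)^{\dim F}\sum_{w\in K_F}\exp\langle t,w\rangle.
\]
Multiply by $\Pi=\prod_c(1-\exp\langle t,c\rangle)$, where $c\in\Z^E$ runs over the signed simple cycles of $\Gamma$. If $\dim F>0$, the edges unconstrained in $K_F$ contain a cycle $c$. Then $K_F+c=K_F$, and $\Pi$ annihilates the term of $F$.

Suppose $F=\{\varphi\}$ is a vertex. The edges with $0<\varphi_e<1$ contain no cycle. They connect $V$, because no proper nonempty $U$ has $\theta_U\in\Z$. So they form a spanning tree $T$. Conversely, $T$ and the values $\varphi_f\in\{0,1\}$ for $f\notin T$ determine exactly one $k$ and one vertex of $Q_k$: for $e\in T$, the value $\varphi_e$ is the fractional part of $\theta_{U(T,e)}$.

Let $w^0$ solve $\dv w^0+b=Nk$ with $w^0_f=N\varphi_f$ for $f\notin T$. Summing $\dv(w^0-N\varphi)=N\theta-b$ over $U=U(T,e)$ gives $w^0_e=b_U-N\lfloor\theta_U\rfloor$. The set $K_F$ consists of the vectors $w^0+\sum_fa_fc_{T,f}$, with $a_f\in\Z_{\ge0}$ if $\varphi_f=0$ and $a_f\in\Z_{<0}$ if $\varphi_f=1$. Summing the geometric series, the two values of $\varphi_f$ together contribute
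\[
\frac1{1-\exp(t_{T,f})}+\frac{\exp(Nt_f)}{\exp(t_{T,f})-1}.
\]
Hence $\Pi\Sigma=\Pi Z_\theta$. As $\Sigma$ is a finite sum, $\Sigma=Z_\theta$.
\end{proof}

\begin{cor}\label{cor:Taylor}
The function $Z_\theta$ is entire. For fixed $\theta$, each of its Taylor coefficients of order $k$ is $N^{h^1(\Gamma)}$ times a polynomial in $(b,N)$, with rational coefficients and degree at most $k$.
\end{cor}
\begin{proof}
The first claim follows from \eqref{eq:Flows}. In each tree term, the part homogeneous of degree $k$ in $t$ is $N^{h^1(\Gamma)}$ times a polynomial in $(b,N)$ of degree at most $k$, with coefficients in $\Q(t)$. The sum of these polynomials takes values in $\Q[t]$ on a Zariski dense set of integer points of the hyperplane $b_V=jN$. By interpolation, its restriction to that hyperplane has coefficients in $\Q[t]$.
\end{proof}

\section{Recursive structure of Witten classes}\label{sec:Recursion}

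We now choose $\theta$ on all stable graphs at once, compatibly with contraction. The choices are those familiar from compactified universal Jacobians \cite{KP}.

\begin{definition}
A \emph{polarization} of degree $j\in\Z$ is a pair $\theta=(x,\alpha)\in\R^n\times\R$ such that $|x|-\alpha\chi=j$, and $x_S-\alpha c\notin\Z$ for all $S\subseteq[n]$ and all integers $0<c<\chi$. On each stable graph it defines $\theta_v=x_{S_v}-\alpha\chi_v$. For $(\vec m,r)$ on the hyperplane
\begin{equation}\label{eq:Hyperplane}
|\vec m|=g-1+n+d+jN,
\end{equation}
put
\[
P^d_{g,\theta}(\vec m,r)=\sum_{\Gamma,\dd}\frac{N^{g-h^1(\Gamma)}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\,C_{\Gamma,\dd}(\partial_t)Z_\theta(t)\Big|_{t=0}.
\]
\end{definition}

Polarizations are dense in $\{|x|-\alpha\chi=j\}$, because $n\ge1$. Corollary \ref{cor:Taylor} and the degree bound for $C_{\Gamma,\dd}$ show that
\begin{equation}\label{eq:Apriori}
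N^{d-g}P^d_{g,\theta}\ \text{ is a polynomial in $(\vec m,r)$ of degree at most $2d$.}
\end{equation}

\begin{thm}\label{thm:Recursion}
At each integer point of \eqref{eq:Hyperplane} with $r\ge2$,
\begin{equation}\label{eq:Recursion}
P^d_{g,\theta}(\vec m,r)=\sum_{(G,\dd,\gamma)}\frac{(-1)^{h^1(G)}\prod_e\gamma_e}{|\Aut(G,\dd,\gamma)|}\ \xi_{G*}\prod_v\Omega^{d_v}_{g_v}(\vec m^{\,v}).
\end{equation}
The sum is over isomorphism classes of oriented stable graphs $G$ with a distribution $\dd$ of $d$ and an admissible flow $\gamma$ that is positive on every edge. The vector $\vec m^{\,v}$ consists of $m_i$ for $i\in S_v$, of $\gamma_e$ for the edges leaving $v$, and of $-\gamma_e$ for the edges entering $v$. The graph without edges contributes $\Omega^d_g(\vec m)$.
\end{thm}
\begin{proof}
Apply $C_{\Gamma,\dd}(\partial_t)$ to \eqref{eq:Flows} at $t=0$. An edge $e\notin A$ keeps its factor $\Delta_{w_e}$. By \eqref{eq:EdgeB}, an edge $e\in A$ receives the factor
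\[
\sgn(w_e)(\Delta_{w_e+N}-\Delta_{w_e})=|w_e|\,\Psi_{w_e}(\psi_e)\Psi_{-w_e}(\psi'_e).
\]
This vanishes for $w_e=0$. Otherwise we orient $e$ so that $\gamma_e:=w_e>0$, and the factor is $\gamma_e$ times those of two legs with labels $\gamma_e$ and $-\gamma_e$.

A pair $(\Gamma,A)$ is the same as a stable graph $G=\Gamma_A$ with a stable graph $\Gamma_v$ inserted at each vertex, and this identification respects isomorphisms. The sign and the admissibility condition depend only on $G$, its induced distribution, and $\gamma$. The factor $N^{g-h^1(\Gamma)}$ is the product of the $N^{g_v-h^1(\Gamma_v)}$. The congruences at the vertices of $\Gamma_v$ are those defining $\Omega^{d_v}_{g_v}(\vec m^{\,v})$. Summing over the $\Gamma_v$, with their distributions and weightings, gives \eqref{eq:Recursion}.
\end{proof}

A graph in \eqref{eq:Recursion} with at least one edge has a source and a sink, and they are distinct.

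\begin{lemma}\label{lem:Source}
Suppose all $m_i\ge1$. Let $v$ be a source of a graph in \eqref{eq:Recursion} with at least one edge. Then $\theta_v>j_v$. If $\Omega^{d_v}_{g_v}(\vec m^{\,v})\ne0$, then also
\[
d_v\le g_v-1+j_v\qquad\text{and}\qquad L_{g_v,S_v,j_v}(\vec m,r)<0.
\]
\end{lemma}
\begin{proof}
We have $\theta_v-j_v=(\dv\varphi)_v>0$. Put $\ell_v=d_v-g_v+1$. The definition of $j_v$ says that $|\vec m^{\,v}|=\chi_v+\ell_v+Nj_v$. All entries of $\vec m^{\,v}$ are positive, so Proposition \ref{prop:Omega}(2) forces $|\vec m^{\,v}|\ge\chi_v+r\ell_v$. This is equivalent to $\ell_v\le j_v$. If $k$ edges leave $v$, it follows that
\[
m_{S_v}+k\le|\vec m^{\,v}|\le\chi_v+rj_v=2g_v-2+|S_v|+k+rj_v,
\]
that is, $L_{g_v,S_v,j_v}(\vec m,r)\le-1$.
\end{proof}

\begin{notation}\label{not:Generic}
Call $x\in\R_{>0}^n$ \emph{generic} if $|x|\in\Z$ and $x_S\notin\Z$ for $\emptyset\ne S\subsetneq[n]$. For small $\alpha>0$, the pair $\theta=(x+\alpha\chi\ee_1,\alpha)$ is then a polarization of degree $|x|$. The integers $\lfloor\theta_U\rfloor$ do not depend on $\alpha$, so we may write $P^d_{g,x}$ for $P^d_{g,\theta}$. We omit $d$ when $d=g-1+|x|$.
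\end{notation}

\begin{cor}\label{cor:Vanishing}
If $x$ is generic and $d>g-1+|x|$, then $P^d_{g,x}$ is identically zero.
\end{cor}
\begin{proof}
Put $j=|x|$. Consider integer points of \eqref{eq:Hyperplane} with $r$ large and $\vec m/r$ close to $x$; these are Zariski dense. They satisfy
\[
\chi+jr<|\vec m|<\chi+r(d-g+1),
\]
so $\Omega^d_g(\vec m)=0$ by Proposition \ref{prop:Omega}(2). Let $v$ be a source of any other graph in \eqref{eq:Recursion}. Since $\theta_v>j_v$, either $x_{S_v}>j_v$, or $S_v=[n]$ and $j_v=j$. In the first case $L_{g_v,S_v,j_v}(\vec m,r)>0$ because $r$ is large. In the second, $L_{g_v,S_v,j_v}(\vec m,r)\ge\chi+1-(2g-1+n)=0$. In both cases the term vanishes by Lemma \ref{lem:Source}.
\end{proof}

\section{Closed formula and piecewise polynomiality}\label{sec:Closed}

Fix $g$, $n$ and $\ell$, and let $D=g-1+\ell$. For $d=D$ and $j=\ell$, equation \eqref{eq:Hyperplane} is the equation of $\mathbf H$.

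\begin{thm}\label{thm:Closed}
For every monodromy vector $\vec m$,
\begin{equation}\label{eq:Closed}
r^DW^r_g(\vec m)=\sum_{\Gamma,\dd}\frac{N^{g-h^1(\Gamma)}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\,C_{\Gamma,\dd}(\partial_t)
\Biggl[\sum_{T}\prod_{e\in T}\exp(w_{T,e}t_e)\prod_{f\notin T}\frac{\exp(Nt_f)-1}{\exp(t_{T,f})-1}\Biggr]_{t=0}.
\end{equation}
Here $\dd$ runs over the distributions of $D$, the derivatives are taken before setting $t=0$, and
\begin{equation}\label{eq:wTe}
w_{T,e}=b_U-N\left\lfloor\frac{m_{S_U}-\chi_U-\delta_{1\notin S_U}}{r}\right\rfloor,\qquad U=U(T,e).
\end{equation}
\end{thm}

\begin{thm}\label{thm:Piecewise}
On each chamber, $r^DW^r_g(\vec m)$ is a polynomial in $(\vec m,r)$ of degree at most $D+g$, whose coefficients are tautological classes.
\end{thm}

\begin{cor}\label{cor:PPZ}
Fix $g\ge1$ and positive integers $m_i$ with $|\vec m|=\chi$. Then $r^{g-1}W^r_g(\vec m)$ agrees, for all $r\ge\max(2,2g-1)$, with a polynomial in $r$ of degree $2g-1$.
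\end{cor}
\begin{proof}
We have $m_i\le2g-1$ and $-(2g-1)\le m_S-(2h-1+|S|)\le2g-1$. So no function \eqref{eq:walls} takes both signs on the ray $r\ge2g-1$, and the ray lies in a chamber. Apply Theorem \ref{thm:Piecewise}. The lower bound on the degree is proved in Proposition \ref{prop:Sharp}.
\end{proof}

The two theorems rest on two propositions. The first locates the walls, and the second removes the pole at $r=1$.

\begin{prop}\label{prop:Chamber}
Let $(\vec m',r')\in\mathbf H$ be such that $\theta=(\vec m'/r',1/r')$ is a polarization. Let $\vec m$ be a monodromy vector with $(\vec m,r)\in\mathbf H$. If no function \eqref{eq:walls} is positive at $(\vec m',r')$ and negative at $(\vec m,r)$, then $r^DW^r_g(\vec m)=P^D_{g,\theta}(\vec m,r)$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:Omega}(1), it suffices to show that the graphs with edges contribute zero to \eqref{eq:Recursion}. Let $v$ be a source of such a graph, with $k\ge1$ outgoing edges. Then
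\[
L_{g_v,S_v,j_v}(\vec m',r')=r'(\theta_v-j_v)+k-1>0.
\]
By hypothesis $L_{g_v,S_v,j_v}(\vec m,r)\ge0$, so the factor at $v$ vanishes by Lemma \ref{lem:Source}.
\end{proof}

\begin{prop}\label{prop:Polynomial}
For every $d$ and every polarization $\theta$, of any degree, $P^d_{g,\theta}$ is a polynomial in $(\vec m,r)$ of degree at most $d+g$.
\end{prop}
\begin{proof}
Say that a function of integer points $(\vec m,r)$ with $r\ge2$ has \emph{bounded denominators} if its values lie in a finitely generated subgroup of $H^*(\Mbar_{g,n},\Q)$.

\medskip
\noindent\textsc{Step I.} We show that $\Omega^d_g$ has bounded denominators on $\Z^n\times\Z_{\ge2}$, by induction on $\chi$ and then on $d$. A graph with edges in \eqref{eq:Recursion} has at least two vertices, so each vertex has $\chi_v<\chi$ and $n_v\ge1$. There are finitely many underlying stable graphs, and the $\gamma_e$ are integers. The induction on $\chi$ thus gives:
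\begin{equation}\label{eq:Bounded}
P^d_{g,\theta}-\Omega^d_g\ \text{ has bounded denominators on \eqref{eq:Hyperplane}, for every }\theta.
\end{equation}
By \eqref{eq:Shift} and the induction on $d$, adding a multiple of $N$ to $m_1$ changes $\Omega^d_g(\vec m)$ by an element of a fixed finitely generated group. Moreover $\Omega^d_g(\vec m)$ vanishes unless \eqref{eq:Hyperplane} holds for some $j$. So it is enough to treat the hyperplane \eqref{eq:Hyperplane} with $j=1$.

Take the generic vector $x=(1/n,\dots,1/n)$. If $d\le g$, then $P^d_{g,x}$ is a polynomial by \eqref{eq:Apriori}. If $d>g$, it is zero by Corollary \ref{cor:Vanishing}. In either case it has bounded denominators, and \eqref{eq:Bounded} completes the induction.

\medskip
\noindent\textsc{Step II.} By Step I and \eqref{eq:Bounded}, every $P^d_{g,\theta}$ has bounded denominators. Use $m_2,\dots,m_n,N$ as coordinates on \eqref{eq:Hyperplane}. Write $P^d_{g,\theta}=P'+P''$, where $P'$ is a polynomial and $P''$ collects the negative powers of $N$. Then $P''$ has bounded denominators as well. For fixed integers $m_2,\dots,m_n$, it tends to zero as $N\to\infty$. Since a finitely generated subgroup of $H^*(\Mbar_{g,n},\Q)$ is discrete, it vanishes for all large $N$. Hence $P''=0$. By \eqref{eq:Apriori}, the degree of $P^d_{g,\theta}$ is at most $2d-(d-g)$.
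\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Closed}]
For small $\epsilon>0$, take $\theta=(\vec m/r+\epsilon\chi\ee_1,\ 1/r+\epsilon)$. This is a polarization, and
\[
\theta_U=\frac{m_{S_U}-\chi_U}{r}+\epsilon(\chi\,\delta_{1\in S_U}-\chi_U).
\]
For proper nonempty $U$ we have $0<\chi_U<\chi$, so $\lfloor\theta_U\rfloor$ is the floor in \eqref{eq:wTe}. The corresponding point $(\vec m',r')$ tends to $(\vec m,r)$ as $\epsilon\to0$. The walls are locally finite, so Proposition \ref{prop:Chamber} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Piecewise}]
Choose a point in the interior of the chamber that defines a polarization $\theta$. By Proposition \ref{prop:Chamber}, $r^DW^r_g=P^D_{g,\theta}$ at all monodromy vectors in the chamber. Now apply Proposition \ref{prop:Polynomial}.
\end{proof}

\begin{ex}
Let $g=0$, $n=4$ and $D=1$. For $i=2,3,4$, put $w_i=m_1+m_i-2-N\lfloor(m_1+m_i-1)/r\rfloor$. The constant terms of $p_1$ cancel, and \eqref{eq:Closed} gives
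\[
r\int_{\Mbar_{0,4}}W^r_0(\vec m)=\frac1{2N}\Bigl(\sum_{i=1}^4(m_i-1)(r-m_i)-\sum_{i=2}^4w_i(N-w_i)\Bigr).
\]
Each term has a pole at $r=1$, while the total is piecewise linear. At $\vec m=(2,2,r-1,r-1)$ with $r\ge4$, it equals $(4(r-2)-2(r-3))/(2N)=1$, in agreement with Fact \ref{fact:sl2}.
\end{ex}

\section{Wall-crossing and sharpness}\label{sec:Wall}

Let $x\in(0,1)^n$ be generic with $|x|=\ell$. If $r$ is large and $\vec m/r$ is close to $x$, the floors in \eqref{eq:wTe} are those of Notation \ref{not:Generic}. Hence $r^DW^r_g(\vec m)=P_{g,x}(\vec m,r)$ there. In the coordinates $\vec m/r$, the $g+1$ parallel walls with given $S$ and $j$ converge to the hyperplane $x_S=j$. We now describe Witten's class across this band of walls.

Suppose $x\in(0,1)^n$ has $|x|=\ell$ and $x_S=j\in\Z$, and that $S$ and $S^c$ are the only proper nonempty subsets on which $x$ has an integer sum. Let $x^+$ be a generic point close to $x$ with $x^+_S>j$. For $k\ge1$, let $y^k$ be a generic point close to $(x|_{S^c},0,\dots,0)$, with $k$ zeros.

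\begin{thm}\label{thm:Wall}
If $r$ is large and $\vec m$ is a monodromy vector with $\vec m/r$ close to $x$, then
\begin{multline*}
r^DW^r_g(\vec m)-P_{g,x^+}(\vec m,r)\\
=\sum_{\substack{g_1+g_2+k-1=g\\ k\ge1}}\frac{(-1)^k}{k!}\sum_{\gamma}\gamma_1\cdots\gamma_k\ \xi_*\Bigl(r^{g_1-1+j}\,W^r_{g_1}(\vec m|_S,\gamma)\boxtimes P_{g_2,y^k}\bigl((\vec m|_{S^c},-\gamma),r\bigr)\Bigr).
\end{multline*}
Here $\gamma\in\Z^k_{>0}$ satisfies $|\gamma|=k-1-L_{g_1,S,j}(\vec m,r)$, and $\xi$ glues two curves along their last $k$ markings.
\end{thm}
\begin{proof}
We list the graphs with edges in the expansion \eqref{eq:Recursion} of $P_{g,x^+}$. Both $\theta_v$ and $b_v/N$ are close to $x_{S_v}$. By \eqref{eq:Bound} the vector $\varphi$ is small, so $j_v=x_{S_v}$. Thus each $S_v$ is one of $\emptyset$, $S$, $S^c$, $[n]$. A source has $\theta_v>j_v$, so it carries $S$ or $[n]$. A sink has $b_v>Nj_v$, so it carries some leg. It follows that there is exactly one source, with legs $S$, and exactly one sink, with legs $S^c$.

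Conversely, on an acyclic graph of this shape, every positive flow with $j_v=x_{S_v}$ is admissible. Indeed, each edge lies on a directed path from the source to the sink, so some positive $\varphi$ has divergence $(x^+_{S_v}-j_v)_v$. The divergences of positive vectors form an open subset of the sum-zero hyperplane. So such a $\varphi$ still exists after the small perturbation by $\alpha$ in Notation \ref{not:Generic}.

Let the source have genus $g_1$ and degree $d_1$, and let $\gamma_1,\dots,\gamma_k$ be the values of the flow on its edges. These values are small compared with $r$. Deleting the source leaves a connected graph $G'$ with $k$ new legs, labelled $-\gamma_1,\dots,-\gamma_k$, and $h^1(G)=h^1(G')+k-1$. The graphs $G'$ that arise are exactly the acyclic ones in which:
\begin{itemize}
\item $j_v=x_{S_v\cap S^c}$ at each vertex;
\item there is a single sink, and it carries all of $S^c$;
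\item every source carries a new leg.
\end{itemize}

These are also the graphs in the expansion \eqref{eq:Recursion} of $P^{d_2}_{g_2,y^k}((\vec m|_{S^c},-\gamma),r)$, where $d_2=D-d_1-k$. To see this, note that the first condition follows from \eqref{eq:Bound} as before, and puts all of $S^c$ on one vertex. Every other vertex has $j_v=0$ and $b_v\le0$, so it is not a sink. If it is a source, then $\theta_v>0$, so it carries a new leg. Conversely, under the three conditions each edge lies on a directed path from a new leg to the sink, and each new leg is joined to the sink by such a path. As the last $k$ entries of $y^k$ are positive, admissibility follows as before.

Summing over $G'$, and dividing by $k!$ for the ordering of the new legs, we obtain
\[
P_{g,x^+}=\Omega^D_g(\vec m)+\sum\frac{(-1)^{k-1}}{k!}\gamma_1\cdots\gamma_k\ \xi_*\Bigl(\Omega^{d_1}_{g_1}(\vec m|_S,\gamma)\boxtimes P^{d_2}_{g_2,y^k}\bigl((\vec m|_{S^c},-\gamma),r\bigr)\Bigr).
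\]
A nonzero term has $d_1\le g_1-1+j$ by Lemma \ref{lem:Source}, and $d_2\le g_2-1+\ell-j$ by Corollary \ref{cor:Vanishing}. The two bounds add up to $D-k$, so both are equalities. The condition $j_v=j$ at the source then becomes the stated condition on $|\gamma|$, and Proposition \ref{prop:Omega}(1) finishes the proof.
\end{proof}

\begin{ex}
Let $g=0$, $D=n-3$ and $j=|S|-1$. Only $k=1$ occurs, with $\gamma=(|S|-1)(r+1)-m_S$. By Fact \ref{fact:sl2} and the Clebsch--Gordan rule, the first factor integrates to $\prod_{s=1}^{|S|-2}(\gamma-s)$. The second integrates to the analogous polynomial evaluated at $-\gamma$. For $\gamma>0$, the correction term therefore integrates to
\[
-\gamma\prod_{s=1}^{|S|-2}(\gamma-s)\prod_{s=1}^{|S^c|-2}(-\gamma-s)=(-1)^{|S|}\prod_{s=1}^{n-3}\bigl(m_S-(|S|-1)r-s\bigr).
\]
This is exactly the change in \eqref{eq:CKS} when the summand of $S$ is replaced by that of $S^c$.
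\end{ex}

\begin{prop}\label{prop:Sharp}
\leavevmode
\begin{enumerate}
\item If $x\in(0,1)^n$ is generic with $|x|=\ell$, and $D\le3g-3+n$, then $P_{g,x}$ has degree exactly $D+g$. The polynomial in Corollary \ref{cor:PPZ} has degree exactly $2g-1$.
\item Suppose $1\le j\le|S|-2$ and $1\le\ell-j\le|S^c|-2$. For each $0\le h\le g$, Theorem \ref{thm:Piecewise} becomes false if the wall $L_{h,S,j}=0$ is removed.
\end{enumerate}
\end{prop}

We need a lower bound for Witten's class. Fix norms on the cohomology groups.

\begin{lemma}\label{lem:Lower}
Let $x\in(0,1)^n$ be generic with $K:=n-|x|+g\ge2$. There is $c>0$ with the following property, for $r$ large and $\vec m/r$ close to $x$. If $\vec m$ is a monodromy vector, then $\|W^r_g(\vec m)\|\ge cr^g$. If $(\vec m,r-1)$ is one, then $\|W^r_g(\vec m,r-1)\|\ge cr^{g-1}$.
\end{lemma}
\begin{proof}
Choose $a_1,\dots,a_g\in(0,1)$ so that no proper nonempty initial segment of the list
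\[
a_1,\dots,a_g,\quad1-x_1,\dots,1-x_n,\quad1-a_1,\dots,1-a_g
\]
has an integer sum. The total is $K$. For $1\le i\le K-2$, cut the list after the first partial sum $s_i$ that exceeds $i$. Form a chain of $K-1$ genus-zero vertices whose legs are weighted by the successive pieces of the list. Give the $i$-th edge the weight $i+1-s_i$ on its left half and $s_i-i$ on its right half. The weights at each vertex now lie in $(0,1)$ and add up to $2$. Finally, join the legs of weights $a_i$ and $1-a_i$. The result is a stable graph $\Gamma$ of genus $g$.

By the CohFT property, $\int\xi_\Gamma^*W^r_g(\vec m)$ is a sum of products of genus-zero invariants, all nonnegative by Fact \ref{fact:sl2}. The monodromies on the last $g$ edges can be chosen freely, and they determine the others. So there are at least a positive constant times $r^g$ terms in which, on every half-edge, the monodromy $\mu$ has $1-\mu/r$ close to the weight. In such a term the monodromies at a vertex of valence $\nu$ add up to $(\nu-2)(r+1)$.

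Consider the dimension in Fact \ref{fact:sl2} at this vertex. By the Clebsch--Gordan rule, it counts the assignments of integer lengths, of prescribed parities, to the $\nu-3$ diagonals of a triangulated polygon with sides $r-1-\mu$, subject to the triangle inequalities. Each weight is less than half of the total, so the weights are the sides of a strictly convex polygon. Its diagonals satisfy the inequalities strictly. The count is therefore at least a positive constant times $r^{\nu-3}$, and the invariant is bounded below by a positive constant. This proves the first estimate.

For the second, attach the extra leg to any vertex. It adds a trivial representation in Fact \ref{fact:sl2}, and multiplies the invariant by $(\nu-2)/r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Sharp}]
(1) The hypotheses give $K\ge2$. By Lemma \ref{lem:Lower}, $P_{g,x}$ grows at least like $r^{D+g}$, so its degree is at least $D+g$. Now let $\ell=0$ and $g\ge2$. Run the proof of the lemma with the entries $1-x_i$ left out, and place the markings on $n$ trivalent vertices that subdivide one of the last $g$ edges. These vertices contribute $1$ and change the monodromy along the edge by a bounded amount. So again $\|W^r_g(\vec m)\|\ge cr^g$. For $\ell=0$ and $g=1$, the class is $r-1$.

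(2) Choose $x$ as in Theorem \ref{thm:Wall}, and monodromy vectors $\vec m$ on the wall with $r\to\infty$ and $\vec m/r\to x$. Fix $a\in S$ and $a'\notin S$, and put $\vec m^\pm=\vec m\pm(\ee_a-\ee_{a'})$. On $\mathbf H$ we have $L_{g-h,S^c,\ell-j}=-L_{h,S,j}$, and changing $h$ changes $L_{h,S,j}$ by an even integer. So for large $r$, no other wall meets the segment from $\vec m^-$ to $\vec m^+$. If the wall could be removed, the second difference
\[
r^D\bigl(W^r_g(\vec m^+)-2W^r_g(\vec m)+W^r_g(\vec m^-)\bigr)
\]
would be $O(r^{D+g-2})$.

Pull it back to $\Mbar_{h,|S|+1}\times\Mbar_{g-h,|S^c|+1}$, and take the K\"unneth component of degree $h-1+j$ on the first factor. At $\vec m$ the node is Ramond, so the pullback is zero. At $\vec m^+$ the first factor has degree $h+j$, so it does not contribute. What remains is
\[
r^D\,W^r_h(\vec m^-|_S,1)\boxtimes W^r_{g-h}(\vec m^-|_{S^c},r-1).
\]
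The first factor is the image of $W^r_h(\vec m^-|_S)$ under the forgetful pullback, which is injective. By Lemma \ref{lem:Lower}, the norm of this class is at least a positive constant times $r^D\cdot r^h\cdot r^{g-h-1}=r^{D+g-1}$. This is a contradiction.
\end{proof}

\begin{thebibliography}{ABDKS}

\bibitem[ABDKS]{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, \emph{A universal formula for the $x$--$y$ swap in topological recursion}, arXiv:2212.00320.

\bibitem[Bar]{Bar} A.~Barvinok, \emph{A course in convexity}, Grad. Stud. Math. 54, Amer. Math. Soc., 2002.

\bibitem[BeV]{BeV} N.~Berline and M.~Vergne, \emph{Analytic continuation of a parametric polytope and wall-crossing}, arXiv:1104.1885.

\bibitem[BoV]{BoV} A.~Boysal and M.~Vergne, \emph{Multiple Bernoulli series, an Euler--MacLaurin formula, and wall crossings}, Ann. Inst. Fourier \textbf{62} (2012).

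\bibitem[Bri]{Bri} M.~Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{21} (1988).

\bibitem[CCGG]{CCGG} S.~Charbonnier, N.~K.~Chidambaram, E.~Garcia-Failde and A.~Giacchetto, \emph{Shifted Witten classes and topological recursion}, arXiv:2203.16523.

\bibitem[Chi]{Chi} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. \textbf{144} (2008).

\bibitem[CJM]{CJM} R.~Cavalieri, P.~Johnson and H.~Markwig, \emph{Chamber structure of double Hurwitz numbers}, arXiv:1003.1805.

\bibitem[CKS]{CKS} R.~Cavalieri, T.~L.~Kelly and R.~Silversmith, \emph{Genus-zero $r$-spin theory}, arXiv:2305.17907.

\bibitem[FSZ]{FSZ} C.~Faber, S.~Shadrin and D.~Zvonkine, \emph{Tautological relations and the $r$-spin Witten conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010).

\bibitem[JKV]{JKV} T.~J.~Jarvis, T.~Kimura and A.~Vaintrob, \emph{Moduli spaces of higher spin curves and integrable hierarchies}, Compos. Math. \textbf{126} (2001).

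\bibitem[KP]{KP} J.~L.~Kass and N.~Pagani, \emph{The stability space of compactified universal Jacobians}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[LVX]{LVX} K.~Liu, R.~Vakil and H.~Xu, \emph{Formal pseudodifferential operators and Witten's $r$-spin numbers}, arXiv:1112.4601.

\bibitem[Pix]{Pix} A.~Pixton, \emph{DR cycle polynomiality and related results}, notes, 2023.

\bibitem[PPZ]{PPZ} R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Tautological relations via $r$-spin structures}, J. Algebraic Geom. \textbf{28} (2019), arXiv:1607.00978.

\bibitem[Tel]{Tel} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\end{thebibliography}
\end{document}
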